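# Origin of the critical temperature shift in rotating Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical field simulations have shown that rotation lowers the critical temperature of a trapped Bose gas at fixed potential and raises it at fixed volume. The rise has been attributed to the rigidity of the vortex lattice. We derive the condensation law of the interacting model used in those simulations, with an explicit error bound that vanishes both for well-resolved vortex cores and for wide boxes. This proves the two signs and gives the size of the shift at every rotation rate below the trap frequency. The positive shift comes from the plane-wave cutoff, which does not rotate with the gas. By changing only the box and the cutoff, the ratio $T_c(\Omega)/T_c(0)$ can be given any value between $1$ and $1+\Omega^2/\omega_e^2$, where $\omega_e$ is the effective trap frequency. For the quantum gas with repulsion of any strength, we prove that the fixed-volume shift vanishes in the same thermodynamic limit. The cutoff also causes a deficit of angular momentum, which provides a direct test.

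## I. Introduction

A superfluid carries angular momentum through the quantized vortices predicted by Onsager and Feynman [1]. In a rotating Bose-Einstein condensate (BEC) these vortices order into a lattice [2], which melts when the gas is heated. The melting has been described by elasticity theory [3], observed in a quasi-two-dimensional gas [4], and simulated with classical fields [5]. Whether the lattice acts back on the condensation temperature $T_c$ is less well understood.

Stringari [6] showed for the semiclassical ideal gas that rotation enters $T_c$ only through the centrifugal softening of the trap. Corrections due to the discrete levels of the ideal gas were considered in [7]. These calculations contain no vortex lattice. Condensation of interacting trapped gases has been proved in the Gross-Pitaevskii and mean-field limits, for a trap at rest [8].

Amette Estrada, Brachet, and Mininni [9] included both interactions and vortices by integrating a Fourier-truncated stochastic Ginzburg-Landau equation. They located the transition from the central density peak. At fixed potential, $T_c$ decreased with rotation. When the trap was tightened to keep the volume fixed, $T_c$ increased, and they ascribed this to the order supplied by the lattice.

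Condensation of classical fields is known to depend on the cutoff [10]. Bradley, Blakie, and Gardiner examined artifacts of plane-wave bases in traps [11]. Wright, Bradley, and Ballagh showed that equilibria depend on the frame in which the cutoff is imposed [12], and Refs. [5,13] impose it in the rotating frame.

Here we obtain $T_c(\Omega)$ analytically for the interacting model of Ref. [9], with no mean-field closure and no assumption on the state of the vortices. We then prove that the positive shift is absent from the quantum gas. Throughout, $T_c$ is the temperature seen in the density profile or in the thermodynamic functions. We make no claim about the melting temperature.

## II. The truncated rotating gas at finite temperature

We set $k_B=1$. The trap has frequency $\omega$ and rotates about $z$ at a rate $0\le\Omega<\omega$. With $r$ the distance to the axis, the single-particle energy is

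$$
\varepsilon(\mathbf x,\mathbf p)=\frac{p^2}{2m}+\frac{m\omega^2r^2}{2}-\Omega(xp_y-yp_x)=\frac{|\mathbf p-\mathbf A|^2}{2m}+U, \tag{1}
$$

where $\mathbf A=m\Omega\,\hat z\times\mathbf x$, $U=m\omega_e^2r^2/2$, and $\omega_e^2=\omega^2-\Omega^2$. Fixed potential means fixed $\omega$, and fixed volume means fixed $\omega_e$.

The field $\psi$ lives in the box $[-b,b]^2\times[0,L_z]$. It is a combination of the $M$ periodic plane waves with $|\mathbf p|\le p_K=\hbar k_{\max}$. We write $P$ for the projector on these modes, $\nu$ for their number per unit volume, $E_K=p_K^2/2m$, and $v_K=p_K/m$. The energy is

$$
\mathcal H=\int d^3x\left[\frac{|(-i\hbar\nabla-\mathbf A)\psi|^2}{2m}+U|\psi|^2+\frac g2|\psi|^4\right],\qquad g>0. \tag{2}
$$

Its quadratic part defines an $M\times M$ matrix $h\ge PUP\ge0$. We do not smooth $U$ or $\mathbf A$ at the faces of the box.

The stochastic Ginzburg-Landau equation samples the weight $e^{-\mathcal E/T}$, with $\mathcal E=\mathcal H-\mu\int|\psi|^2$. We choose $\mu$ so that the mean particle number is $N$. The mode amplitudes are $a_j$, the one-body density matrix is $\gamma_{jk}=\langle a_ja_k^*\rangle$, and the density is $n=\langle|\psi|^2\rangle$.

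The thermodynamic limit is $L\to\infty$ with

$$
b,\,L_z\propto L,\qquad \omega,\,\Omega\propto 1/L,\qquad N\propto L^3, \tag{3}
$$

at fixed $g$, $p_K$, and $T$. The Thomas-Fermi chemical potential $\mu_{TF}=(gNm\omega_e^2/\pi L_z)^{1/2}$ stays fixed. We assume that the radius defined by $U(R_{TF})=\mu_{TF}$ satisfies $R_{TF}\le b$. The Feynman vortex number $m\Omega R_{TF}^2/\hbar$ grows like $L$, so the vortices are retained. Apart from the temperature, three dimensionless parameters remain:

$$
q=\frac{\Omega}{\omega_e},\qquad \lambda=\frac{\omega_eb}{v_K},\qquad \eta=\frac{\mu_{TF}}{E_K}=\frac1{(\xi k_{\max})^2}, \tag{4}
$$

where $\xi$ is the central healing length at $T=0$.

We first separate $\gamma$ into a thermal cloud and a low-energy part. This step holds for any $M$ and $g$. Let $X_j=\partial\mathcal E/\partial a_j^*$ and $W=2gPnP$. Integration by parts gives $\langle YX_k^*\rangle=T\langle\partial Y/\partial a_k\rangle$ for any polynomial $Y$. Hence

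$$
\langle a_jX_k^*\rangle=T\delta_{jk},\qquad \langle X_jX_k^*\rangle=T(h+W-\mu)_{jk}.
$$

The covariance of $X-T\gamma^{-1}a$ is therefore $T(h+W-\mu)-T^2\gamma^{-1}$. Since it is nonnegative,

$$
h+W-\mu>0,\qquad \gamma\ge T(h+W-\mu)^{-1}. \tag{5}
$$

This is the Cramér-Rao inequality, closely related to Mermin's classical Bogoliubov inequality [14]. The trace of $\langle a_jX_k^*\rangle$ gives the equipartition law

$$
\operatorname{Tr}(h-\mu)\gamma+g\int\langle|\psi|^4\rangle=MT. \tag{6}
$$

Now fix any $\delta>0$. Put $\mu_\pm=\max(\pm\mu,0)$, $s=\delta+\mu_-$, and $\gamma_{th}=T(h+W+s)^{-1}$. Define $\sigma$ and $R$ by

$$
\gamma=\gamma_{th}+\sigma,\qquad \gamma_{th}=T(h+s)^{-1}-R. \tag{7}
$$

Then $\sigma\ge0$ by Eq. (5), and $R\ge0$ because $W\ge0$. For plane waves $\operatorname{Tr}W=2g\nu N$. With $\kappa^2=2g\nu T$, this gives

$$
\operatorname{Tr}(h+s)R=\operatorname{Tr}W\gamma_{th}\le N\kappa^2/\delta,\qquad \operatorname{Tr}R\le N\kappa^2/\delta^2. \tag{8}
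$$

Equation (6) implies $\operatorname{Tr}(h+\mu_-)\gamma\le MT+\mu_+N$. We also have $\operatorname{Tr}(h+\mu_-)\gamma_{th}=MT-\operatorname{Tr}(W+\delta)\gamma_{th}$. Subtracting, and using $\operatorname{Tr}\gamma_{th}\le N$,

$$
\operatorname{Tr}(h+\mu_-)\sigma\le N\Delta,\qquad \Delta=\mu_++\delta+\kappa^2/\delta. \tag{9}
$$

It remains to bound $\mu$. For any real normalized $\varphi$ made of the retained modes, the first inequality in Eq. (5) gives

$$
\mu<\int\left[\frac{\hbar^2|\nabla\varphi|^2}{2m}+\frac{m\omega^2r^2}{2}\varphi^2\right]+2gN\max\varphi^2 .
$$

Take $\varphi$ proportional to a Fejér mean, of fixed order, of the indicator of $r<R_{TF}$. These means lie between $0$ and $1$ and converge in mean square. The gradient term is $O(L^{-2})$. Letting first $L$ and then the order tend to infinity, we find

$$
\limsup_{L\to\infty}\mu\le\frac{m\omega^2R_{TF}^2}{4}+\frac{2gN}{\pi R_{TF}^2L_z}=\frac{3+q^2}{2}\,\mu_{TF}. \tag{10}
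$$

## III. Critical temperature of the truncated gas

Let an overline denote the average over the ball $|\mathbf p|\le p_K$. Define

$$
T_c=\frac{Nm\omega_e^2}{2\pi\nu L_z\,\mathcal I},\qquad \mathcal I=\frac{m\omega_e^2}{2\pi}\int_{[-b,b]^2}d^2r\;\overline{1/\varepsilon}, \tag{11}
$$

and $t=T/T_c$. As in Ref. [9], we follow the central density peak. Its weight $f$ is the fraction of particles at $r<r_0$, where $U(r_0)=\zeta E_K$. Our first result is that, for all $t,\eta,\zeta>0$,

$$
\boxed{\;\limsup_{L\to\infty}\big|f-(1-t)_+\big|\le\frac{3+q^2}{2}\,\frac\eta\zeta+2\left(\frac{t\eta^2}{\mathcal I\zeta^2}\right)^{1/3}+\frac{9t}{\mathcal I}\ln(1+\zeta).\;} \tag{12}
$$

The right side vanishes in two regimes:

- **Well-resolved cores, any box.** For $\eta\to0$, the choice $\zeta=\eta^{2/5}$ gives an error $O(\eta^{2/5})$.
- **Wide box, any interaction strength.** For $\lambda\to\infty$, $\mathcal I$ grows like $\ln\lambda$ by Eq. (18) below. The choice $\zeta=\mathcal I$ gives an error $O(\ln\mathcal I/\mathcal I)$.

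In both regimes $R_{TF}\ll r_0\ll b$. The peak then holds a fraction $1-T/T_c$ of the gas below $T_c$, and a vanishing fraction above it.

To prove Eq. (12) we need two facts. The first is the phase-space formula derived in Appendix A. For a continuous function $\Phi$ and a bounded function $Q$ of $\mathbf x/L$,

$$
\frac TN\operatorname{Tr}Q\,\Phi(h)\to\frac t{\mathcal I}\,\frac{m\omega_e^2}{2\pi}\int d^2r\;\overline{Q\,\Phi(\varepsilon)}, \tag{13}
$$

where we take $Q$ independent of $z$. For radial integrands, $m\omega_e^2\,d^2r/2\pi=dU$.

The second is a special case of Anderson's inequality [15]. If $\Phi$ is positive and decreases to zero, then $\overline{\Phi(|\mathbf p-\mathbf A|^2/2m+U)}$ is nonincreasing in $|\mathbf A|$. Indeed, the integrand is a positive superposition of indicators of balls centered at $\mathbf A$, and the overlap of two balls decreases as their centers separate. If $\Phi$ is strictly decreasing, all radii occur and the decrease is strict. In particular,

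$$
\overline{1/\varepsilon}\le\overline{(p^2/2m+U)^{-1}}\le\frac{\overline{p_K^2/p^2}}{E_K+U}=\frac3{E_K+U}. \tag{14}
$$

Put $E=\zeta E_K$ and $S(s)=(T/N)\operatorname{Tr}(h+s)^{-1}$, and take $\delta\le E$. The indicator of $r\ge r_0$ is at most $U/E$. Equations (7) and (9) therefore give

$$
1-f\le S(\delta)+\Delta/E,
$$

and $\lim S(\delta)\le t$ by Eq. (13). Together with $f\ge0$, this is the lower bound on $f$.

For the upper bound, Eqs. (13) and (14) show that $\gamma_{th}$ contributes at most $(3t/\mathcal I)\ln(1+\zeta)$ to $f$ in the limit. The contribution of $\sigma$ is at most $\operatorname{Tr}\sigma/N$. If $\mu_-\ge E$, this is at most $\Delta/E$ by Eq. (9). Otherwise $s\le2E$, and Eqs. (7) and (8) give

$$
\operatorname{Tr}\sigma/N\le1-S(2E)+\kappa^2/\delta^2 .
$$

Apply Anderson's inequality to $\Phi=1/\varepsilon-1/(\varepsilon+2E)$, extend the integral to the whole plane, and use Jensen's inequality:

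$$
t-\lim S(2E)\le\frac t{\mathcal I}\,\overline{\ln(1+4mE/p^2)}\le\frac t{\mathcal I}\ln(1+6\zeta)\le\frac{6t}{\mathcal I}\ln(1+\zeta).
$$

The total error is thus at most $\max(\Delta/E,\kappa^2/\delta^2)+(9t/\mathcal I)\ln(1+\zeta)+o(1)$.

Finally, Eq. (11) gives $\kappa^2=t\mu_{TF}^2/\mathcal I$. Set $y=(\kappa/E)^{2/3}$, which is the cube root in Eq. (12). If $y>1$, that inequality is trivial. Otherwise take $\delta=yE$. Then $\kappa^2/\delta^2=y$ and $\Delta/E\le\mu_+/E+2y$, and Eq. (10) completes the proof.

We can now compare the two protocols. At given $N$, box, and cutoff, $1/T_c$ is proportional to $\int d^2r\,\overline{1/\varepsilon}$. Write $\varepsilon=\varepsilon_0-\Omega l$, with $\varepsilon_0=p^2/2m+m\omega^2r^2/2$ and $l=xp_y-yp_x$. Pairing $\mathbf p$ with $-\mathbf p$ gives

$$
\overline{1/\varepsilon}=\overline{\varepsilon_0/(\varepsilon_0^2-\Omega^2l^2)}. \tag{15}
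$$

At fixed $\omega$ this grows with $\Omega$. Hence **at fixed potential $T_c$ is strictly decreasing in $\Omega$**.

At fixed $\omega_e$, rotation changes only $|\mathbf A|=m\Omega r$. By Anderson's inequality, **at fixed volume $T_c$ is strictly increasing in $\Omega$**. Moreover, Eq. (15) gives $\overline{1/\varepsilon}\ge\overline{1/\varepsilon_0}$, and for $\Omega>0$ and $\mathbf p\ne0$ we have $\varepsilon_0<(1+q^2)(p^2/2m+U)$. Thus, at fixed volume,

$$
\boxed{\;1<\frac{T_c(\Omega)}{T_c(0)}<1+\frac{\Omega^2}{\omega_e^2}.\;} \tag{16}
$$

These are the two signs found in Ref. [9].

What sets the size of the positive shift? Let $\rho=\omega_er/v_K$, $\mathbf u=\mathbf p/p_K$, and $\mathbf a=\mathbf A/p_K$, so that $a=q\rho$. Then $E_K\overline{1/\varepsilon}$ is the average of $(|\mathbf u-\mathbf a|^2+\rho^2)^{-1}$ over the unit ball. Its derivatives in $\mathbf a$ are integrals over the unit sphere, so it is smooth for $a<1$, uniformly in $\rho$. At $\mathbf a=0$ its value is $3(1-\rho\operatorname{arccot}\rho)$ and its Laplacian is $-6/(1+\rho^2)^2$. Therefore

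$$
\frac{T_c(\Omega)}{T_c(0)}=1+q^2\,\frac{\int d^2r\,\rho^2(1+\rho^2)^{-2}}{3\int d^2r\,(1-\rho\operatorname{arccot}\rho)}+O(q^4). \tag{17}
$$

The same expansion applies for $\lambda\to0$ at any fixed $q$. There the relative shift is asymptotic to $\tfrac29(\Omega b/v_K)^2$, and vanishes as the cutoff is raised.

For $\lambda\to\infty$, complete the square in Eq. (1):

$$
\varepsilon=\tfrac12m\omega^2|\mathbf r-\mathbf r_p|^2+\varepsilon_1,\qquad \varepsilon_1=\frac1{2m}\left(p_z^2+\frac{p_\perp^2}{1+q^2}\right),
$$

with $\mathbf r_p=\Omega(p_y,-p_x)/m\omega^2$. Polar coordinates about $\mathbf r_p$ give

$$
\int\frac{d^2r}{\varepsilon}=\frac{2\pi}{m\omega^2}\left[\ln\frac{m\omega^2b_*^2}{2\varepsilon_1}+o(1)\right].
$$

Here $\ln(b_*/b)=-(4/\pi)\int_0^{\pi/4}\ln\cos\phi\,d\phi$, so $b_*\approx1.116\,b$. An elementary integration gives $\overline{\ln(\varepsilon_1/E_K)}=-8/3+(2/q)\arctan q$. Hence

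$$
T_c=\frac{Nm\omega^2}{4\pi\nu L_z}\left[\ln\frac{\omega b_*}{v_K}+\frac43-\frac{\arctan q}{q}+o(1)\right]^{-1}. \tag{18}
$$

The prefactor contains the bare frequency $\omega$, so the fixed-volume ratio tends to $1+q^2$. By Eq. (12), this leading behavior holds at every interaction strength.

Both bounds in Eq. (16) are thus sharp. By continuity the ratio takes every value between them as $\lambda$ varies, although $\lambda$ can be changed through the box and the cutoff alone.

The mechanism can be read from Eq. (1). The thermal momentum distribution is centered at $\mathbf A(\mathbf x)$, while the retained modes are centered at zero. Away from the axis the cutoff removes well-populated modes and keeps poorly populated ones. The cloud then holds fewer particles, and the excess condenses. Control runs at $\Omega=0$, such as those in the Appendix of Ref. [9], cannot detect this.

The parameters of Ref. [9] give $\lambda\approx2/(\xi k_{\max})$, and $\xi k_{\max}$ is not large there. Those runs are therefore outside the regime $\lambda\ll1$ in which the effect is negligible. However, the right side of Eq. (12) is not small for them, and we do not claim to reproduce their numerical values.

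## IV. The gas without a laboratory-frame cutoff

Could the lattice still raise $T_c$ in a real gas with strong enough interactions? Consider bosons in the infinite transverse plane, periodic in $z$, with

$$
H_\Omega=\sum_i\left[\frac{|\mathbf p_i-\mathbf A(\mathbf x_i)|^2}{2m}+U(\mathbf x_i)\right]+\sum_{i<j}w(\mathbf x_i-\mathbf x_j).
$$

The potential $w\ge0$ is bounded and exceeds some $w_0>0$ near the origin. Its strength is arbitrary. Let $\Xi_\Omega$ be the grand potential at given $U$, $\mu$, and $T$, and let $\bar N$ be the mean particle number at $\Omega=0$. Put $h_0=p^2/2m+U$ and $Z_1=\operatorname{Tr}e^{-h_0/T}$.

For every $0<\alpha\le1/4$ we show that

$$
0\le\Xi_\Omega-\Xi_0\le\bar N\hbar\Omega\left(\tfrac12\ln\tfrac1\alpha+C\right)+\pi\alpha\bar N\left(\mu_++T\ln\tfrac1\alpha\right)+2\alpha TZ_1, \tag{19}
$$

where $C$ is an absolute constant.

The lower bound is Simon's diamagnetic inequality [16]: a vector potential cannot increase the partition function of spinless bosons, whatever the scalar potentials. For the upper bound we imprint vortices on the Gibbs state $\Gamma$ of the gas at rest, and discard the particles in their cores. Vortex-lattice trial functions are standard at $T=0$ [17]. We carry them to $T>0$ by localization in Fock space [18].

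Take a square lattice in the transverse plane, with cell area $\ell^2=\pi\hbar/m\Omega$. Let $d$ be the distance to the nearest lattice point. Let $G$ be the periodic solution of

$$
\nabla^2G=2\pi\Big[\sum_j\delta(\mathbf r-\mathbf r_j)-\ell^{-2}\Big].
$$

It satisfies $|\nabla G|\le1/d+C'/\ell$. The field $\mathbf A/\hbar+\hat z\times\nabla G$ has curl $2\pi\sum_j\delta(\mathbf r-\mathbf r_j)$. It is therefore the gradient of a phase $\theta$, with $e^{i\theta}$ single valued. Define

$$
\chi=\frac\pi2\min\left(1,\frac d{\ell\sqrt\alpha}\right),\qquad c_1=e^{i\theta}\sin\chi,\qquad c_2=\cos\chi .
$$

The isometry $\varphi\mapsto c_1\varphi\oplus c_2\varphi$ maps $\Gamma$ to a state of equal entropy on a product of two Fock spaces. Its marginals $\Gamma_1$ and $\Gamma_2$ have the reduced density matrices of $\Gamma$, with every orbital multiplied by $c_1$ or $c_2$, respectively [18].

The particle numbers and trap energies of the two marginals add up to those of $\Gamma$. Their entropies satisfy $\mathcal S_1+\mathcal S_2\ge\mathcal S(\Gamma)$ by subadditivity. The interaction energy of $\Gamma_1$ is at most that of $\Gamma$, because $|c_1|\le1$ and $w\ge0$.

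The natural orbitals of $\Gamma$ can be chosen real. For real $\varphi$,

$$
|(-i\hbar\nabla-\mathbf A)c_1\varphi|^2+\hbar^2|\nabla(c_2\varphi)|^2=\hbar^2|\nabla\varphi|^2+2m\mathcal K\varphi^2,
$$

where $\mathcal K=(\hbar^2/2m)(|\nabla\chi|^2+\sin^2\!\chi\,|\nabla G|^2)$. Using $\Gamma_1$ as a trial state for $H_\Omega$, we obtain

$$
\Xi_\Omega+\left[\operatorname{Tr}(h_0-\mu)\gamma_2-T\mathcal S_2\right]\le\Xi_0+\int n\,\mathcal K .
$$

Here $\gamma_2$ is the one-body density matrix of $\Gamma_2$, and $n$ is the density of $\Gamma$.

The variational principle for an ideal gas of fugacity $\alpha$ bounds the bracket below by

$$
T\operatorname{Tr}\ln(1-\alpha e^{-h_0/T})-\left(\mu_++T\ln\tfrac1\alpha\right)\int n\cos^2\chi .
$$

The first term is at least $-2\alpha TZ_1$. Now average over translations of the vortex lattice. This replaces $\cos^2\chi$ and $\mathcal K$ by their cell averages. These are at most $\pi\alpha$ and $(\hbar^2/2m\ell^2)[\pi\ln(1/\alpha)+2\pi C]$, respectively. Since $\hbar^2/2m\ell^2=\hbar\Omega/2\pi$, Eq. (19) follows.

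In the limit (3), at fixed $w$, $\mu$, and $T$, both $\bar N$ and $Z_1$ are $O(L^3)$ (Appendix B). Choosing $\alpha\propto1/L$ gives our second result,

$$
\boxed{\;0\le\frac{\Xi_\Omega-\Xi_0}{L^3}\le\epsilon_L=O\!\left(\frac{\ln L}{L}\right).\;} \tag{20}
$$

The two gases thus have the same limiting grand potential, as a function of $\mu$ and $T$, and the same thermodynamic singularities.

Equation (20) also controls the density. Add $\tau Q(\mathbf x/L)$ to $U$, with $Q$ bounded, and let $D_\Omega(\tau)=L^{-3}\int Qn$ in the resulting equilibrium. The function $\Xi_\Omega/L^3$ is concave in $\tau$, with derivative $D_\Omega$. Use the diamagnetic inequality at $\pm\tau$ and Eq. (20) at $\tau=0$. For $\tau>0$ this gives

$$
D_0(\tau)-\epsilon_L/\tau\le D_\Omega(0)\le D_0(-\tau)+\epsilon_L/\tau .
$$

Now let $L\to\infty$ and then $\tau\to0$. The coarse-grained density profiles coincide, provided the limiting profile at rest is continuous under a small change of the trap.

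Whether $T_c$ is read from the thermodynamic functions or from this profile, we conclude that in the thermodynamic limit

$$
T_c(N,\omega,\Omega)=T_c\big(N,\sqrt{\omega^2-\Omega^2},0\big). \tag{21}
$$

This extends Stringari's centrifugal rule [6] to repulsion of any strength. **At fixed volume the shift is zero.** At fixed potential the whole shift is centrifugal.

The disagreement with Eq. (16) does not come from classical statistics. A classical field on a grid with gauge-covariant differences also has no fixed-volume shift, at any coupling (Appendix C). In a finite quantum gas a residual effect can remain. For the ideal gas we show that it reduces the condensate at every $N$ and $T$ (Appendix D).

## V. Angular momentum

Can the cutoff effect be recognized in a single simulation? Let $\Theta=m\int nr^2$ be the rigid-body moment of inertia. Differentiating at fixed $U$ gives

$$
\partial\Xi_\Omega/\partial\Omega=\Omega\Theta-J_z .
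$$

For the quantum gas, Eq. (20) bounds the integral of this deficit over $\Omega$ by $O(L^2\ln L)$, while $\Omega^2\Theta\propto L^3$. In this averaged sense the gas rotates rigidly.

The truncated gas does not. Write $J_z-\Omega\Theta=\operatorname{Tr}\Lambda\gamma$, with $\Lambda=P[\mathbf x\times(\mathbf p-\mathbf A)]_zP$. The arithmetic-geometric mean inequality in Eq. (2) gives $\pm\Lambda\le h/\omega_e$. Equations (7)–(9) then imply, for any $M$ and $g$,

$$
\left|J_z-\Omega\Theta-T\operatorname{Tr}\Lambda(h+s)^{-1}\right|\le2N\Delta/\omega_e. \tag{22}
$$

Take $t<1$ and $\delta=\kappa$. For large $L$ we have $\Delta=O(\eta E_K)$ and $\operatorname{Tr}\sigma/N\ge1-t-o(1)$. Equation (9) then gives $s=O(\eta E_K)$.

In phase space, $\Lambda(h+s)^{-1}$ becomes $mr\,\partial\ln(\varepsilon+s)/\partial p_\phi$, where $p_\phi$ is the azimuthal component of $\mathbf p$. Appendix A and the divergence theorem reduce the trace, as $L\to\infty$, to an integral over the cutoff sphere:

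$$
T\operatorname{Tr}\Lambda(h+s)^{-1}\simeq\frac{3mT\nu}{2p_K}\int d^3x\,r\int_{-1}^1du\;u\,\ln\!\left(E_K+\tfrac12m\omega^2r^2+s-\Omega p_Kru\right). \tag{23}
$$

For $\Omega>0$ this is strictly negative, because the logarithm decreases with $u$. It is of order $NE_K/\omega_e$, so it dominates the error in Eq. (22) when $\eta$ is small. For $\eta\to0$, and to first order in $\Omega$,

$$
J_z\simeq m\Omega\int d^3x\;r^2\left[n-\frac{T\nu}{E_K+U}\right]. \tag{24}
$$

A density $T\nu/(E_K+U)$ thus stays at rest in the laboratory. By Eq. (14), this is at least one third of the thermal cloud at every point. Measuring $J_z/\Omega\Theta$ near $T_c$ therefore tests for the cutoff effect, using only fields that a simulation already produces.

## VI. Conclusions

We derived the condensation law of the interacting, plane-wave truncated rotating gas, with an explicit error bound. It gives a negative shift at fixed potential and a positive shift at fixed volume, as found numerically in Ref. [9]. It also gives their dependence on the rotation rate, with sharp bounds at fixed volume. The positive shift is set by the box and the cutoff, and does not require a rigid lattice. For the quantum gas with repulsion of any strength, it vanishes in the thermodynamic limit.

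Two questions remain open. Our bounds do not determine how much of the shift in the finite runs of Ref. [9] is due to the cutoff. Nor do they fix the sign of the finite-size correction for interacting quantum gases. Varying $\lambda$, or imposing the cutoff in the rotating frame as in Refs. [5,13], would address the first question.

## Appendix A: Phase-space formula

Equation (13) is a Szegő-type limit theorem [19]. We show that $M^{-1}\operatorname{Tr}Q\Phi(h)$ tends to the average of $Q\Phi(\varepsilon)$ over the box and the ball. The proof also covers $\Lambda/L$ in place of $Q$.

The matrices $h$, $PQP$, and $\Lambda/L$ have norms bounded uniformly in $L$. Each is a finite sum of products of two kinds of factors: polynomials in $\mathbf p$, and $PvP$ with $v$ a bounded function of $\mathbf x/L$. By the Weierstrass theorem it suffices to treat polynomial $\Phi$, and hence a single product of such factors.

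The squared Hilbert-Schmidt norm of $PvP$ is at most $M$ times the box average of $|v|^2$. Each $v$ can therefore be replaced by a Fejér mean. The resulting error in the normalized trace is arbitrarily small, uniformly in $L$.

Each factor now changes $\mathbf p$ by $O(1/L)$. The projectors then act trivially, except on a fraction $O(1/L)$ of the plane waves, near the cutoff sphere. For the other plane waves, the diagonal matrix element equals the box average of the product of the classical functions, up to $O(1/L)$. The trace is a Riemann sum for the stated average.

## Appendix B: Bound on the particle number

Divide space into cells of fixed size, small enough that $w\ge w_0$ within a cell. A cell with $k$ particles has interaction energy at least $w_0k(k-1)/2$. The function $U/2-\mu-2T$ is bounded below, and takes negative values in only $O(L^3)$ cells. Minimizing over $k$ in each cell gives

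$$
H_0-(\mu+T)\hat N\ge\sum_i\left[\frac{p_i^2}{2m}+\frac{U(\mathbf x_i)}2+T\right]-O(L^3).
$$

The ideal gas on the right has fugacity $e^{-1}$ and a one-particle partition function $O(L^3)$, as is $Z_1$. Thus $-\Xi_0(\mu+T)=O(L^3)$. In particular, the partition function is finite for all $\mu$ and $T$, so the energies and entropies used in Sec. IV are finite. Concavity in $\mu$ and $\Xi_0\le0$ give

$$
T\bar N\le\Xi_0(\mu)-\Xi_0(\mu+T)=O(L^3).
$$

## Appendix C: A gauge-covariant grid

Put the classical field on a cubic grid of fixed spacing $d_0$, with open sides. Keep the local terms of Eq. (2), and take the kinetic energy

$$
j_0\sum_{\langle ik\rangle}|\psi_i-e^{i\vartheta_{ik}}\psi_k|^2,\qquad \vartheta_{ik}=\hbar^{-1}\int_k^i\mathbf A\cdot d\mathbf l ,
$$

with $j_0>0$ and $|\psi_i|^2$ the particle number on site $i$. The flux through a transverse plaquette is $\phi=2m\Omega d_0^2/\hbar=O(1/L)$. In the expansion of the partition function in the hopping terms, each term is a nonnegative number times a phase. Hence $\Xi_\Omega\ge\Xi_0$.

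Cut the box into slabs of $K$ sites along $x$. A separate gauge transformation in each slab makes $|\vartheta|\le K\phi$ on all its interior bonds. At $\Omega=0$ the correlations are real. The Gibbs-Bogoliubov inequality therefore bounds $\Xi_\Omega-\Xi_0$ by

$$
j_0\sum_{\langle ik\rangle}(1-\cos\vartheta_{ik})\,\langle|\psi_i|^2+|\psi_k|^2\rangle_0 .
$$

On averaging over the $K$ positions of the cuts, each bond is cut with probability at most $1/K$. The bound becomes $Cj_0\bar N(K^2\phi^2+1/K)$. The quartic term ensures $\bar N=O(L^3)$. Choosing $K\approx\phi^{-2/3}$ gives Eq. (20) with $\epsilon_L=O(L^{-2/3})$, and Eq. (21) follows as before.

## Appendix D: The finite ideal quantum gas

At fixed $\omega_e$ the transverse excitation frequencies are $\omega\pm\Omega=\omega_ee^{\pm y}$, with $\sinh y=q$. Measure energies from the ground state. The one-particle partition function is

$$
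z(\beta)=\frac{z_\parallel(\beta)}{\prod_\pm\left[1-\exp(-\beta\hbar\omega_ee^{\pm y})\right]},
$$

where the axial factor $z_\parallel$ does not depend on $\Omega$. For $c>0$, the function $\ln[1-\exp(-ce^y)]$ is strictly concave in $y$, since its derivative is $v/(e^v-1)$ with $v=ce^y$. Hence $z(\beta)$ increases strictly with $\Omega$.

The canonical partition functions obey $\sum_NZ_Nx^N=\exp\sum_{j\ge1}z(j\beta)x^j/j$. If primes denote a larger rotation rate, it follows that

$$
\frac{Z_N'}{Z_N}=\sum_{j=0}^N\beta_j\frac{Z_{N-j}}{Z_N},
$$

with coefficients $\beta_j>0$ independent of $N$.

The sequence $Z_N$ is a convolution of geometric sequences. It is log-concave, because convolution preserves log-concavity of positive sequences [20]. Each $Z_{N-j}/Z_N$ is therefore nondecreasing in $N$, and $Z_N'/Z_N$ is strictly increasing.

The probability of finding at least $k$ particles in the ground state is $Z_{N-k}/Z_N$. For $1\le k\le N$ we have just shown that $Z'_{N-k}/Z'_N<Z_{N-k}/Z_N$. Summing over $k$, the mean condensate number at fixed volume decreases strictly with $\Omega$, for every $N\ge1$ and $T>0$.
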